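\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\med}{\operatorname{med}}
\newcommand{\E}{\mathcal E}
\begin{document}

\title{Collapse of the Multifractal Collision Spectrum of Ballistic Particles on Micro-Rough Fractal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballistic particles sent at $45^\circ$ onto a specular quadratic Koch curve have collision numbers that form a trinomial multifractal over the source. Simulations of a few generations have suggested that this spectrum survives a micro-roughness of the surface. In this paper the rough case is solved in the limit of large generation $\nu$, for every reciprocal reflection law with an arbitrarily small diffuse component and for every oblique angle of incidence. The trinomial spectrum does not survive. The collision exponents converge almost surely to $\tau(q)=1-q$ for $q\ge0$ and to $\tau(q)=1-qD$ for $q\le0$, where $D=\ln5/\ln3$. Hence $\alpha_{min}=1$, $\alpha_{max}=D$ and the information dimension is $D_I=1$, whatever the strength of the roughness. The largest collision number falls from $3^\nu$ to at most $(5/3)^\nu$ times a power of $\nu$. The derivation rests on a Poincar\'e inequality for the chords of the pre-fractal, whose constant is at most of order $\nu^2\ln\nu$.
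\end{abstract}

\maketitle

\section{Introduction}

Multifractal measures arise when a flux or a mass is shared very unevenly among the parts of a system, as on strange attractors or on growing aggregates \cite{halsey}. Their exponents are asymptotic quantities, whereas a simulation covers only a few generations. It can therefore be hard to decide numerically whether a multifractal survives a perturbation. This question is settled here for the collisions of ballistic particles with a fractal surface.

Such collisions govern transport and catalysis in the Knudsen regime, where molecules meet the walls of a pore much more often than each other. Koch curves and surfaces have served as model pores in numerical studies of catalytic efficiency \cite{ss98}, of diffusivity \cite{malek,russ} and of screening \cite{andrade}. Santra and Sapoval \cite{ss} considered how the collision number depends on the point from which a particle is launched. For specular reflection at $45^\circ$ they found an exact trinomial cascade. With a random re-emission they measured, at generation $7$, information dimensions between $0.877$ and $0.964$. They concluded that micro-roughness changes the exponents but preserves the trinomial multifractality.

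On the rigorous side, Comets et al.\ \cite{comets} proved exponential ergodicity of random billiards in a fixed Lipschitz domain, without following the rate along a sequence of pre-fractals. Falconer and Fraser \cite{ff} showed that the visible parts of a class of self-similar curves have dimension one. Poincar\'e inequalities with a visibility constraint have been obtained for jumps between interior points of a domain \cite{kw}. The mean collision number under diffuse illumination follows from Kac's recurrence formula \cite{kac}; see Ref.~\cite{blanco} for the analogous invariance of path lengths. None of these results controls how the collisions are distributed over the source as the generation increases.

The aim here is to obtain this distribution for the curve of Ref.~\cite{ss}. The complete function $\tau(q)$ is derived, with error bounds. It is independent of the roughness and of the angle of incidence, and it is not trinomial.

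\section{The Model}

The surface is built on a unit segment, the base, with the gas in front of it. At each generation every segment is replaced by five. Its two outer thirds are kept and are called its \emph{flat} children. Its middle third becomes the \emph{mouth} of a square \emph{cavity} dug behind it, whose three \emph{walls} are the other children. The descendants of a segment stay in the right isosceles triangle behind it, so that cavities do not overlap. The curve at generation $\nu\ge2$ is denoted by $\Sigma$ and its arc length by $\sigma$. Thus $\sigma(\Sigma)=(5/3)^\nu$.

A cavity $Q$ of generation $k$ has side $|Q|=3^{-k}$. The part $\Sigma(Q)$ of the curve that descends from its walls has length $3|Q|(5/3)^{\nu-k}$, and $\langle\cdot\rangle_Q$ is the average over this part. The \emph{daughters} of $Q$ are the cavities whose mouths lie in its walls. The rest of these walls is the \emph{bare} part of $Q$. Cavities with their mouth on the base are \emph{roots}. A ray that crosses a segment from the front passes through a nested sequence of mouths and stops at its \emph{endpoint} on $\Sigma$. Trajectories that hit a vertex have probability zero and are stopped there.

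A state $x=(\xi,\theta)$ is a point of $\Sigma$ with a half-line going into the gas at angle $\theta$ to the normal. It describes a departure along this half-line, or an arrival along it. Put $\rho(d\theta)=\frac12\cos\theta\,d\theta$ and $\lambda=\sigma\otimes\rho$. The states whose half-line escapes form a set $\mathcal O$. They correspond to the lines crossing the base, so that $\lambda(\mathcal O)=1$. Any other state is one end of a chord, whose other end is written $x^*=(\xi^*,\theta^*)$. One has \cite{comets}
\begin{equation}\label{chord}
d\lambda=\frac{\cos\theta\cos\theta^*}{2|\xi-\xi^*|}\,d\sigma(\xi)\,d\sigma(\xi^*),
\end{equation}
and $x\mapsto x^*$ preserves $\lambda$. The energy of a function $F$ on $\Sigma$ is
\begin{equation}
\E(F)=\int_{x\notin\mathcal O}[F(\xi)-F(\xi^*)]^2\,d\lambda=\sum_Q\E_Q(F).
\end{equation}
Here $\E_Q$ is the contribution of the chords that cross $Q$ from one wall to another. Each chord does so for exactly one cavity.

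A particle arriving at angle $\theta$ leaves at angle $\theta'$ with probability $S(\theta,d\theta')$. Specular reflection is $\theta'=-\theta$. The law is assumed to be reciprocal, that is, $\rho(d\theta)S(\theta,d\theta')$ is symmetric, as required for a wall in equilibrium with the gas. Two classes of micro-roughness are considered.
\begin{itemize}
\item[(A)] $S(\theta,\cdot)\ge a\rho$ for all $\theta$, with some $0<a<1$.
\item[(B)] $S$ has norm at most $1-\gamma<1$ on the functions of zero mean in $L^2(\rho)$.
\end{itemize}
Class A is contained in class B, with $\gamma=a$. It includes Lambert's law and Maxwell's mixture of specular and diffuse reflection with any positive accommodation.

The rule of Ref.~\cite{ss}, $\theta'=-\theta+\delta\theta$ with a symmetric random kick, is not exactly reciprocal. It becomes so if the kick is accepted with probability $\min(1,\cos\theta'/\cos\theta)$ when $|\theta'|<90^\circ$, the reflection being specular otherwise. A Gaussian kick of any width then gives a law of class A. A kick uniform in $\pm\Gamma$ gives a law of class B. Indeed, moves towards the normal are always accepted, so that by reciprocity some power of the self-adjoint operator $S$ dominates a multiple of $\rho$.

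The base is divided into $3^\nu$ equal cells, and one particle enters through a uniformly random point of each. For the \emph{collimated} source, which is the slit of Ref.~\cite{ss}, all particles have the same incidence $0<\phi<90^\circ$. For the \emph{diffuse} source the incidence is drawn from $\rho$. The particles are independent. Particle $i$ makes $N_i\ge1$ collisions before leaving, and $\bar N$ is the expectation of $N_i$ averaged over $i$. The collision measure and the collision exponents are
\begin{equation}
\mu_i=\frac{N_i}{\sum_jN_j},\qquad
\tau(q)=\lim_{\nu\to\infty}\frac{\ln\sum_i\mu_i^q}{\nu\ln3}.
\end{equation}
For specular reflection at $45^\circ$, the cascade $(1,3,1)$ of Ref.~\cite{ss} gives
\begin{equation}\label{spec}
\tau(q)=\frac{\ln(2+3^q)-q\ln5}{\ln3},\qquad
\alpha_{min}\approx0.465,\qquad D_I\approx0.865,\qquad \max_iN_i=3^\nu .
\end{equation}
Below, $C$ and $c$ are positive constants which may depend on $\phi$ and on $a$ or $\gamma$, but not on $\nu$.

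\section{Results and Discussions}

Put $\omega_\nu=(\nu^2\ln\nu)^{1/3}$ for the collimated source and $\omega_\nu=\ln\nu$ for the diffuse source. In both cases $\omega_\nu/\nu\to0$.

\medskip\noindent
\textbf{Theorem.} \emph{Take a law of class A with either source, or a law of class B with the diffuse source.}
\begin{itemize}
\item[(i)] \emph{With $n_\nu=C\nu^3\ln\nu\,(5/3)^\nu$, one has $\mathrm{Prob}(N_i>kn_\nu)\le e^{-k}$ for all $i$ and $k=1,2,\dots$. In class A this holds from every initial state.}
\item[(ii)] \emph{$|\ln\bar N-\nu\ln(5/3)|\le C\omega_\nu$.}
\item[(iii)] \emph{With probability at least $1-Ce^{-c\nu}$, every box $I$ of size $\epsilon=3^{-k}$, $0\le k\le\nu$, has $\mu(I)\le\epsilon\,e^{C\omega_\nu}$. Consequently, for all $q\ge0$,}
\begin{equation}\label{pos}
\Big|\ln\sum_I\mu(I)^q-(1-q)\ln\frac1\epsilon\Big|\le C|q-1|\,\omega_\nu .
\end{equation}
\item[(iv)] \emph{In class A, with probability at least $1-Ce^{-c\nu}$, for all $q<0$,}
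\begin{equation}\label{neg}
\Big|\ln\sum_i\mu_i^q-(1-qD)\,\nu\ln3\Big|\le C(1+|q|)\,\omega_\nu .
\end{equation}
\end{itemize}

The difficulty is that a typical endpoint lies behind many nested mouths, and sees the large cavities only through a narrow window. It is shown first that most windows have an angle of order at least $1/\nu$. Chords can then be moved across a cavity in steps of this size, by turning them alternately about their two ends. This gives a Poincar\'e inequality, from which the distribution of the collision numbers, their mean and the exponents are obtained in turn.

\subsection{Visibility of the surface}

A \emph{beam} is an interval of parallel rays, and its width is measured perpendicularly to them. The following count sharpens, for the present curve, the estimate of Ref.~\cite{ff}. It uses the same distinction between long and short pieces.

\medskip\noindent
\textbf{Lemma 1.} \emph{A beam of width $w$ crossing a segment of length $l$ reaches at most $C(2.7^i+3^iw/l)$ of its descendants $i$ generations later. The constant is absolute.}

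\medskip\noindent
\emph{Proof.} Take $l=1$. Each segment reached is lit along an interval. Call it oblique if the incidence exceeds $45^\circ$, and frontal otherwise. A frontal segment is long if at least a third of it is lit. There are at most $3\sqrt2\,w3^i$ long segments, and each has at most four lit children. Give them weight $0$. Give an oblique segment weight $1.6$. Give any other frontal segment weight $0.1$ if the lit interval touches one of its ends, and weight $1$ otherwise.

An oblique segment has at most two oblique children. The rays entering its mouth all reach one side wall, which is frontal. Its children therefore weigh at most $4.2<2.7\times1.6$. A segment of weight $0.1$ has one lit child, of weight at most $0.1$.

On a segment of weight $1$ the lit interval meets at most one flat third. If it misses the mouth there is one lit child, which is frontal. If it meets the mouth, the flat child is lit at its end or not at all, and the cavity contributes at most one frontal and one oblique wall. The children weigh at most $0.1+1+1.6=2.7$.

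The total weight thus obeys $Z_{i+1}\le2.7Z_i+Cw3^i$, and the bound follows. \hfill$\square$

\medskip
A ray is \emph{$\eta$-safe} at a mouth of length $l'$ that it crosses if it passes farther than $2\eta l'$ from both ends of this mouth. Its endpoint is within $2l'$ of these ends. Hence every half-line from the endpoint within an angle $\eta$ of the reversed ray also passes through the mouth. Since cavities are convex, such a half-line is unobstructed as long as it passes through the successive mouths. By Lemma 1, the rays of the beam that are not $\eta$-safe at a mouth of length $3^{-i}l$ have total width at most
\begin{equation}\label{unsafe}
C\eta\,(0.9^i\,l+w).
\end{equation}

Now let $X$ and $Y$ be the endpoints of independent uniform rays in two beams, of widths $w$ and $w'$. The chord $XY$ is called \emph{regular} at an end if its cosine with the normal there is at least half that of the ray. This is so when the angle between the ray and the surface is at least twice the angle between the ray and the chord. In particular it is so when the ray is $\eta$-safe at its last mouth and the chord deviates from it by at most $\eta/2$.

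\medskip\noindent
\textbf{Lemma 2.} \emph{Suppose that, with probability at least $7/8$, $XY$ is a chord regular at both ends, of length at most $L$, belonging to a set $\mathcal C$. Then the medians of $F(X)$ and $F(Y)$ satisfy}
\begin{equation}\label{exchange}
[\med F(X)-\med F(Y)]^2\le\frac{CL}{ww'}\int_{\mathcal C}[F(\xi)-F(\xi^*)]^2\,d\lambda .
\end{equation}

\noindent
\emph{Proof.} By independence, $|F(X)-F(Y)|$ is at least the distance between the medians with probability at least $1/4$. This occurs together with the event of the hypothesis with probability at least $1/8$. The density of $X$ with respect to $\sigma$ is the cosine of its ray divided by $w$, and likewise for $Y$. By Eq.~(\ref{chord}), the law of $(X,Y)$ on that event is at most $8L\lambda/(ww')$. \hfill$\square$

\medskip
The beams to be used are defined next. Let $\kappa=\min(1/3,\tan\phi,\cot\phi)$, with $\phi=45^\circ$ for the diffuse source. Three constants will be fixed in the following order: a large $B$, a small power $s\le1/27$ of $1/3$, and a small $b$. Put $\delta=b/\nu$.

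Scale a cavity $Q$ to $[0,1]^2$, with its mouth at the bottom. A \emph{sight line} $\ell$ runs from a point $o=(0,y)$ to a point $z$ of another wall, and belongs to one of four families:
\begin{itemize}
\item $y\in[0,s/2]$, with $z$ on the right wall, or on the top wall at abscissa at least $\kappa$;
\item $y\in[1-s,1-s/2]$, with $z$ on the right wall;
\item the mirror images of these two families.
\end{itemize}
The \emph{probe} of $\ell$ is the beam running backwards, parallel to $\ell$, that crosses the side wall between the heights $y$ and $y+\delta$. Its width is at least $c\delta$, and its random endpoint is $X_\ell$. It meets only mouths lying in the flat descendant of length $s$ at the end of the wall. By Eq.~(\ref{unsafe}) with $l=s$, its ray is $20B\delta$-safe at all its mouths, except with probability $CB(s+\nu\delta)$. The constants $s$ and $b$ are chosen so that this probability is at most $1/16$.

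At the other end of $\ell$ large cavities cannot be avoided, and a second beam is needed. Let $t$ be the coordinate along $\ell$, with origin $o$, and $h$ the signed distance to $\ell$. Take $h>0$ on the side of the centre of $Q$. If $o$ is an end of the mouth and the slope of $\ell$ lies in $[\kappa,1/\kappa]$, the side of the mouth may be taken instead; this is called the \emph{corner} case. For small $b$, the parallels with $0<h\le20B\delta$ leave $Q$ through its walls, at $t\ge1/2$ and at an incidence below $60^\circ$.

\medskip\noindent
\textbf{Lemma 3.} \emph{There is an absolute constant $B$ such that, for each sight line, some $p\in[\delta,B\delta]$ has the following property. Let $Y$ be the endpoint of a uniform ray of the beam $p\le h\le2p$, called the relay. With probability at least $15/16$, for every point $X$ with}
\begin{equation}\label{target}
t(X)\le1/8,\qquad |h(X)|\le10\,\delta\,(1+|t(X)|),
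\end{equation}
\emph{the segment from $Y$ to $X$ makes an angle at most $6p$ with $\ell$, is regular at $Y$, and reaches the square $Q$ unobstructed. In the corner case, if $t(X)\le-2$, it leaves $Q$ through the mouth.}

\medskip\noindent
\emph{Proof.} Call a vertex large if it is an end of a segment at most $i_0$ generations below the walls of $Q$. There are at most $n_0=4\cdot5^{i_0}$ large vertices. The strips $p/24\le h\le20p$, for $p=10^5\,500^n\delta$ and $0\le n\le n_0$, are disjoint. Choose one without a large vertex, and put $B=10^5\,500^{n_0}$.

Since $1/2\le t(Y)\le3$, one has $|h(X)|\le30\delta\,[t(Y)-t(X)]$. The slope of $YX$ relative to $\ell$ is therefore at most $16p/3+30\delta\le6p$. A point of $YX$ with $t\ge1/4$ is a convex combination in which $Y$ has weight at least $1/23$, and in which $X$ contributes at most $120\delta$ to $h$. Such a point lies in the strip. If $t(X)\le-2$ the same holds for all $t\ge-1$, which proves the last assertion.

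A wall or a mouth with large ends that is met by the relay has no end in the strip, so it cuts right across the strip. The segment $YX$ therefore crosses it as the ray does. Moreover such a wall makes an angle at least $19p$ with $\ell$, which gives regularity when $Y$ lies on it.

At all the smaller mouths the ray is $12p$-safe, except with probability $C(0.9^{i_0}+\nu p)$, by Eq.~(\ref{unsafe}). This is at most $1/16$ when $i_0$ is a large absolute constant and $b$ is small. \hfill$\square$

\subsection{A Poincar\'e inequality for the chords}

The direction of the source meets the mouth of any cavity $Q$ at incidence $\phi$ or $90^\circ-\phi$. The line of this direction that enters $Q$ through an end of its mouth is a sight line in the corner case. Let $Y_Q$ be the endpoint of its relay.

\medskip\noindent
\textbf{Proposition.} \emph{Let $R=C\nu^2\ln\nu$. For every $F\in L^2(\sigma)$ there are numbers $m_Q$ such that}
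\begin{align}
\sum_Q|Q|\,\langle(F-m_Q)^2\rangle_Q&\le R\,\E(F),\label{P1}\\
|Q|\,[\med F(Y_Q)-m_Q]^2&\le R\,\E_Q(F).\label{P2}
\end{align}
\emph{Moreover}
\begin{equation}\label{P3}
\int F^2d\sigma\le R\,(5/3)^\nu\Big[\E(F)+\int_{\mathcal O}F^2d\lambda\Big].
\end{equation}

\noindent
\emph{Proof.} The method is a chain of local comparisons, as in Ref.~\cite{ds}. Write $M(\ell)=\med F(X_\ell)$. The constant in $R$ may increase from line to line.

\emph{One cavity.} Let $\ell$ and $\ell'$ belong to the same family, with corresponding ends within $\delta|Q|$ of each other. Both probes satisfy Eq.~(\ref{target}) relative to $\ell$. Each can therefore be compared with the relay of $\ell$ by Lemma 2. It follows that $|Q|[M(\ell)-M(\ell')]^2$ is at most $C\delta^{-2}$ times the part of $\E_Q$ carried by the chords that stay within $C\delta|Q|$ of $\ell$ in $Q$.

Place a regular $n\times n$ grid, $n=\lceil 3/\delta\rceil$, on the pairs $(y,z)$ of the family. Each chord is counted for a bounded number of edges of the grid, so that
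\[
|Q|\sum_{\rm edges}(\Delta M)^2\le C\nu^2\,\E_Q .
\]
The effective resistance between any two vertices of an $n\times n$ grid is $O(\ln n)$ \cite{chandra}. In other words, the squared difference of $M$ between two vertices is at most $C\ln n\sum(\Delta M)^2$. A line off the grid needs one more comparison.

The four families are joined by three lines that are sight lines in both directions: the line from $(0,0)$ to $(1,1-s)$, its mirror image, and the line from $(0,1-s)$ to $(1,1-s)$. On each of them Lemma 2 applies directly to the two opposite probes. Let $m_Q$ be the value of $M$ on any one sight line. Then
\begin{equation}\label{osc}
|Q|\,[M(\ell)-m_Q]^2\le R\,\E_Q\qquad\text{for all sight lines of }Q .
\end{equation}
The same bound holds for the median of any relay, by comparison with its probe. This gives Eq.~(\ref{P2}).

\emph{Bare parts.} Every bare point $\xi$ of $Q$ is the end $z$ of a sight line $\ell$. With probability at least $15/16$, $X_\ell$ sees $\xi$ along a chord regular at $X_\ell$. On this event the direction of $X_\ell$ seen from $\xi$ has law at most $C\delta^{-1}\rho$. With probability at least $1/2$ one has $|F(X_\ell)-F(\xi)|\ge|M(\ell)-F(\xi)|$. Hence
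\[
[F(\xi)-M(\ell)]^2\le C\nu\int[F(\xi)-F(\xi^*)]^2\rho(d\theta),
\]
where only chords counted in $\E_Q$ are used. Together with Eq.~(\ref{osc}), this gives
\begin{equation}\label{bare}
\beta_Q:=\int_{\text{bare part of }Q}(F-m_Q)^2d\sigma\le R\,\E_Q .
\end{equation}

\emph{Daughters.} Let $Q'$ be a daughter of $Q$, and put $d_{Q'}=m_{Q'}-m_Q$. If its mouth is the interval $[y_1,y_2]$ of the right wall, then either $y_1\ge1/3$ or $y_2\le1/3$. In the first case take the sight line from $(0,0)$ to $(1,y_1)$, and in the second the one from $(0,1-s)$ to $(1,y_2)$. If its mouth is the interval $[x_1,x_2]$ of the top wall, with $x_1\ge1/3$, take the line from $(0,0)$ to $(x_1,1)$. The remaining positions are mirror images of these.

In each case the line enters $Q'$ through an end of its mouth, and the tangent of its incidence lies in $[1/3,1]$. It is thus also a sight line of $Q'$, in the corner case. In the units of $Q'$, the probe of $Q$ on this line has $t\le-2$ and $|h|\le2\delta|t|$. By Lemma 3, it can be compared with the relay of $Q'$ through Lemma 2, with $L\le C|Q|$, $w\ge c\delta|Q|$ and $w'\ge\delta|Q'|$. Hence
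\[
|Q'|\,d_{Q'}^2\le R\,\E_{Q'}+C\nu^2\E_{Q,Q'}+R\,\frac{|Q'|}{|Q|}\,\E_Q ,
\]
where $\E_{Q,Q'}$ is the part of $\E_Q$ with $\xi\in\Sigma(Q')$. The sides of the daughters add up to at most $3|Q|$. Summation over all cavities other than roots gives
\begin{equation}\label{tree}
\sum_{Q'}|Q'|\,d_{Q'}^2\le R\,\E .
\end{equation}

\emph{Summation over the tree.} Let $Q$ have generation $k$. On the bare part of a descendant $Q''$, the difference $F-m_Q$ equals $F-m_{Q''}$ plus the increments $d$ along the branch from $Q$ to $Q''$. A descendant of generation $k+j$ occupies a fraction $5^{-j}=(3/5)^j|Q''|/|Q|$ of $\Sigma(Q)$, and those of one generation are disjoint. The triangle inequality over $j$, followed by the Cauchy--Schwarz inequality, gives
\[
|Q|\,\langle(F-m_Q)^2\rangle_Q\le C\sum_{j\ge1}\Big(\frac35\Big)^{j/2}\sum_{\substack{Q''\text{ below }Q\\ \text{of generation }k+j}}|Q''|\,d_{Q''}^2
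+C\Big(\frac35\Big)^{\nu-k}\sum_{Q''}\beta_{Q''}.
\]
The last sum runs over $Q$ and its descendants. A cavity has at most one ancestor in each generation. Summing over $Q$ and using Eqs.~(\ref{bare}) and (\ref{tree}) proves Eq.~(\ref{P1}).

\emph{Roots.} If $Q$ is a root, apply Lemma 3 with $t(X)\to-\infty$. With probability at least $15/16$, all directions from $Y_Q$ within $\delta$ of the reversed ray escape. They have $\rho$-measure at least $c\delta$, since the source direction is parallel to no wall. The law of $Y_Q$ is at most $\sigma/(\delta|Q|)$. Therefore
\[
|Q|\,[\med F(Y_Q)]^2\le C\nu^2\int_{x\in\mathcal O,\ \xi\in\Sigma(Q)}F^2d\lambda .
\]
With Eq.~(\ref{P2}) this bounds the sum of $|Q|m_Q^2$ over the roots. Now $\sigma(\Sigma(Q))\le3|Q|(5/3)^\nu$, and all states on the base itself belong to $\mathcal O$. Equation~(\ref{P3}) then follows from Eq.~(\ref{P1}). \hfill$\square$

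\subsection{Distribution of the collision numbers}

For a function $g$ of the state, let $Tg(x)=g(x^*)$ outside $\mathcal O$ and $Tg=0$ on $\mathcal O$. Let $\Pi$ denote the average over $\theta$ with the law $\rho$. The operators $T$, $\Pi$ and $S$ are self-adjoint contractions of $L^2(\lambda)$. With $P=ST$, a particle whose first arrival is $x$ makes more than $n$ collisions with probability $P^n1(x)$.

Put $F=\Pi Tg$ and $\mathcal D=(g,g-Pg)$. In class B, $\|Pg\|^2\le\|g\|^2-\gamma\|Tg-F\|^2$. Hence
\[
2\mathcal D=\|g\|^2-\|Pg\|^2+\|g-Pg\|^2\ge\gamma\|Tg-F\|^2+\|g-Pg\|^2 .
\]
Also $\|Pg-F\|\le\|Tg-F\|$, so that $\|g-F\|^2\le C\mathcal D$. It follows that
\[
\E(F)+\int_{\mathcal O}F^2d\lambda=\|TF-F\|^2\le2\|F-g\|^2+2\|Tg-F\|^2\le C\mathcal D .
\]
Equation~(\ref{P3}) now gives $\|g\|^2\le r_\nu\mathcal D$, with $r_\nu=C\nu^2\ln\nu\,(5/3)^\nu$. Thus $\|e^{v(P-1)}\|\le e^{-v/r_\nu}$ for $v\ge0$.

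The function $P^n1$ decreases with $n$, and a Poisson variable of mean $n/2$ is at most $n$ with probability at least $1/2$. Therefore $P^n1\le2e^{(n/2)(P-1)}1$. If the law of the first arrival is at most $3^\nu\lambda$, then
\begin{equation}\label{tail}
\mathrm{Prob}(N>n)\le3^\nu(1,P^n1)\le2\cdot5^\nu e^{-n/(2r_\nu)} .
\end{equation}
This applies to each particle of the diffuse source, and proves (i) for it.

In class A write $S=a\Pi+(1-a)S'$, where $S'$ is again a reciprocal reflection law. Each collision is then Lambertian with probability $a$. Start from any state. A particle on the base leaves at once. Otherwise it is on a wall of a cavity, and a Lambertian flight reaches the opposite side of this cavity with probability at least $1/3$. Such a flight escapes or has length at least $3^{-\nu}$.

Ask for the first collision to be Lambertian with such a flight, and for the second, if any, to be Lambertian too. This event has probability at least $a^2/3$. On it, by Eq.~(\ref{chord}), the law of the third arrival is at most $3^\nu\lambda$. Hence
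\[
\mathrm{Prob}(N>n+2)\le1-a^2/3+2\cdot5^\nu e^{-n/(2r_\nu)}\le1-a^2/6
\]
as soon as $n\ge C\nu r_\nu$. Iteration with the Markov property completes the proof of (i). In particular the first two moments of $N_i$ are at most $Cn_\nu$ and $Cn_\nu^2$, which gives the upper bound in (ii).

\subsection{Mean collision number}

For the diffuse source the first arrival, averaged over the cells, has density $1_{\mathcal O}$. Since $(1_{\mathcal O},g)=(1,g)-(1,Pg)$, and $P^n1\to0$ by Eq.~(\ref{tail}), one finds Kac's identity
\begin{equation}\label{kac}
\sum_{n\ge0}(1_{\mathcal O},P^ng)=\int g\,d\lambda
\end{equation}
for bounded $g$. With $g=1$ it gives $\bar N=(5/3)^\nu$.

A collimated beam is a null set for $\lambda$, and this identity says nothing about it. The lower bound is obtained instead by Moser's use of the logarithm of a supersolution \cite{moser}. Let $u(\xi)\ge1$ be the mean number of collisions, including the present one, after a Lambertian re-emission at $\xi$. It is bounded, by (i). The positions of successive Lambertian collisions form a killed Markov chain with kernel
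\[
H=\sum_{n\ge0}a(1-a)^n\,\Pi\,T(S'T)^n\,\Pi .
\]
This kernel is symmetric with respect to $\sigma$, it dominates $a\Pi T\Pi$, and $u\ge1+Hu$. A density bounded by $1$ loses at most the mass $\lambda(\mathcal O)=1$ at each flight. Hence
\[
\int(1-H1)\,d\sigma\le\sum_{n\ge0}a(1-a)^n(n+1)=1/a .
\]

Put $F=\ln u$. Divide $u\ge1+Hu$ by $u$ and integrate. By symmetry, the ratio $u(\xi')/u(\xi)$ may be replaced by $\cosh[F(\xi')-F(\xi)]$. Since $\cosh v\ge1+v^2/2$, the result is
\begin{equation}\label{log}
\int e^{-F}d\sigma+\frac a2\,\E(F)\le\frac1a .
\end{equation}
For a cavity of generation $k$, Jensen's inequality then gives
\begin{equation}\label{bulk}
\langle F\rangle_Q\ge\ln[a\,\sigma(\Sigma(Q))]\ge\nu\ln(5/3)-k\ln5-C .
\end{equation}
Thus $u$ is large on most of $\Sigma(Q)$. It remains to transfer this to points lit by the source.

Let $\mathcal Q_J$ be the set of cavities of generation at most $J$ whose mouth is entirely lit by the source. Then
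\begin{equation}\label{lit}
\sum_{Q\in\mathcal Q_J}|Q|\ge cJ\qquad(C\le J\le\nu).
\end{equation}
To see this, note that the source reaches at most $C3^j$ segments of generation $j$, by Lemma 1. Those reached by a sub-beam of width at least $c3^{-j}$ therefore carry half of the total width, and there are at least $c3^j$ of them.

Follow one such sub-beam. At the next generation it can be cut only at the two ends of the mouth and at a far corner of the cavity. If no cut falls in its middle half, keep this half. Its width relative to the segment it lights is multiplied by $3/2$, which can happen only a bounded number of times. When a cut does fall in the middle half, the rays on one side of it light an interval of relative length at least $c$ at an end of a flat child or of a side wall. This interval contains a whole flat descendant of comparable length, and hence a whole mouth.

Different sub-beams give different mouths. So every block of $C$ consecutive generations contributes at least $c$ to the sum, which proves Eq.~(\ref{lit}).

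By Eqs.~(\ref{P1}), (\ref{P2}) and (\ref{log}),
\[
\sum_{Q\in\mathcal Q_J}|Q|\,[\langle F\rangle_Q-\med F(Y_Q)]^2\le CR .
\]
By Eqs.~(\ref{lit}) and (\ref{bulk}), some $Q\in\mathcal Q_J$ therefore has
\[
\med F(Y_Q)\ge\nu\ln(5/3)-CJ-C\sqrt{R/J}.
\]
The relay of this cavity consists of rays of the source, and carries at least a fraction $\delta3^{-J}$ of them. A particle whose first collision is at $\xi$ makes at least $au(\xi)$ collisions on average. Hence
\[
\bar N\ge\tfrac12\,a\,\delta\,3^{-J}\exp[\med F(Y_Q)].
\]
The choice $J=\lceil(\nu^2\ln\nu)^{1/3}\rceil$ proves (ii) for large $\nu$. Small $\nu$ are absorbed in the constant, since $\bar N\ge1$.

\subsection{Collision exponents}

The total $\sum_iN_i$ has mean $3^\nu\bar N$ and variance at most $C3^\nu n_\nu^2$. By (ii) and Chebyshev's inequality, it is within a factor $2$ of its mean, except with probability $3^{-\nu}e^{C\omega_\nu}$. By (i), $\max_iN_i\le2\nu n_\nu$ except with probability $(3/e^2)^\nu$. Outside these events
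\begin{equation}\label{total}
\ln\sum_iN_i=\nu\ln5+O(\omega_\nu),\qquad \max_i\mu_i\le3^{-\nu}e^{C\omega_\nu}.
\end{equation}
Summation over the cells of a box gives $\mu(I)\le\epsilon e^{C\omega_\nu}$. For $q\ge0$, the sum $\sum_I\mu(I)^q$ lies between $\epsilon^{q-1}$, by Jensen's inequality, and $[\max_I\mu(I)]^{q-1}$. This proves (iii).

Negative moments are governed by the particles that leave at once. Apply Eq.~(\ref{unsafe}) to the source beam, with $\eta=c/\nu$. At least half of the rays are $\eta$-safe at all their mouths. For the diffuse source, apply this to each incidence below $45^\circ$. From the endpoint of a safe ray, an interval of directions of length $\eta$ escapes, and its $\rho$-measure is at least $c\eta^2$.

In class A the expected number of particles with $N_i=1$ is therefore at least $c3^\nu/\nu^2$. By independence and Chebyshev's inequality, the actual number exceeds half of this value except with probability $C\nu^23^{-\nu}$. Since all $N_i\ge1$,
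\[
c\,3^\nu/\nu^2\le\sum_iN_i^q\le3^\nu\qquad(q<0).
\]
With Eq.~(\ref{total}) this proves (iv), and completes the proof of the theorem.

The exceptional probabilities are summable in $\nu$. In class A one thus has, almost surely,
\begin{equation}\label{tau}
\tau(q)=\begin{cases}1-q,&q\ge0,\\ 1-qD,&q\le0.\end{cases}
\end{equation}
The largest $\mu_i$ is $3^{-\nu+o(\nu)}$ and the smallest is $5^{-\nu+o(\nu)}$, so that $\alpha_{min}=1$ and $\alpha_{max}=D$. The Legendre transform $f(\alpha)=\inf_q[q\alpha+\tau(q)]$ equals $1$ on the whole interval $[1,D]$. Nothing remains of the curved spectrum of Eq.~(\ref{spec}).

The entropy $-\sum_I\mu(I)\ln\mu(I)$ lies between $\ln(1/\epsilon)-C\omega_\nu$ and $\ln(1/\epsilon)$. Hence $D_I=1$. The bound on $\mu(I)$ is preserved when spectra are averaged over a fixed number of samples, and so are the conclusions for $q\ge0$.

These limits do not depend on $a$. At $45^\circ$, letting the accommodation of Maxwell's law tend to zero before $\nu\to\infty$ gives Eq.~(\ref{spec}), while the opposite order gives Eq.~(\ref{tau}). The trends reported in Ref.~\cite{ss} point in the direction of this limit: with increasing roughness, $\alpha_{min}$ and $D_I$ grow while $\alpha_{max}$ hardly moves. The constants obtained here are, however, too large for a quantitative comparison at $\nu=7$ or $8$.

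The result also bears on screening. In the specular case at $45^\circ$ the surface works uniformly although the source does not \cite{ss}. For a rough surface under diffuse illumination, Eq.~(\ref{kac}) shows that equal lengths of surface still receive equal mean numbers of collisions. By Eq.~(\ref{pos}), no part of the source now produces more than its share, up to a power of $\nu$.

\section{Conclusion}

The collision spectrum of ballistic particles on a micro-rough quadratic Koch curve has been determined in the limit of large generation. For every reciprocal law with a diffuse component, and for every oblique incidence, it is given by the two straight lines of Eq.~(\ref{tau}). The information dimension equals $1$, and with high probability no particle makes more than $(5/3)^\nu$ collisions, up to a power of $\nu$. The trinomial multifractal found for specular reflection is thus destroyed by an arbitrarily weak roughness of this kind.

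Some cases are not covered. The uncorrected re-emission rules simulated in Ref.~\cite{ss} are not reciprocal, and the theorem does not apply to them. For the corrected kick of bounded range, the collapse is proved for the diffuse source and $q\ge0$ only. The exponents for $q<0$ refer to the finest boxes. Normal incidence has not been treated, and the error terms are not claimed to be optimal.

\end{document}
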